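\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\IP}{\{\mathbf I-\mathbf P\}}
\newcommand{\ip}[2]{(\!(#1,#2)\!)}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[A short proof for the Navier--Stokes--Vlasov--Fokker--Planck system]{A short proof of global well-posedness and the inviscid limit for the compressible Navier--Stokes--Vlasov--Fokker--Planck system with density-dependent friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

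\begin{abstract}
Li, Ni and Wang recently proved that the three-dimensional compressible Navier--Stokes--Vlasov--Fokker--Planck system with density-dependent friction has global $H^3$ solutions near equilibrium, with bounds independent of the viscosity $\mu$. They also obtained the inviscid limit at the rate $O(\mu)$ for all time, and heat-like decay rates. We give a short, self-contained proof of these results. The friction and the Fokker--Planck operator are written together in terms of one operator $B$ and its adjoint. This leads to a single inequality for the derivative of the vector field that defines the system. The inequality involves only spatial derivatives, and it yields existence, uniqueness, the convergence rate and the energy bounds needed for decay. Velocity derivatives are recovered afterwards from a linear lemma, and need not be small.
\end{abstract}

\maketitle
\tableofcontents

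\section{Introduction}

A thin spray can be modelled by a kinetic equation for the droplets, coupled by friction to the equations of the surrounding gas. When the friction is proportional to the density of the gas, one obtains the compressible Navier--Stokes--Vlasov--Fokker--Planck (NS-VFP) system
\begin{equation}\label{orig}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P(\rho)-\mu\Delta u=\rho\int_{\R^3}(v-u)F\dd v,\\
&\partial_tF+v\cdot\nabla F=\rho\,{\rm div}_v\big((v-u)F+\nabla_vF\big).
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho(t,x)$, the velocity $u(t,x)$ and the particle distribution $F(t,x,v)$, with $x,v\in\R^3$. The pressure $P$ is smooth and $P'>0$. We let $0\le\mu\le1$; the case $\mu=0$ is the Euler-VFP system.

The purpose of this paper is to give a simpler proof of the four main theorems of Li, Ni and Wang \cite{LNW} on \eqref{orig}.

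\subsection{Brief review of previous results}
For fixed $\mu>0$, global solutions of \eqref{orig} near equilibrium were constructed in $H^4$ by Li, Mu and Wang \cite{LMW}, and in $H^2$ by Li, Ni and Wu \cite{LNWu}. The bounds uniform in $\mu$, the global solutions for $\mu=0$ and the rate $O(\mu)$ are due to \cite{LNW}, which is the closest earlier work. The proof there combines five estimates for the solution with a local existence theory, and uses five further estimates for the difference of two solutions. Decay is derived from a Fourier analysis of the linearized system, three more energy estimates and a two-stage Duhamel argument. The inhomogeneous incompressible analogue is treated in \cite{LNSW}.

More is known when the friction does not carry the factor $\rho$. Mellet and Vasseur \cite{MV} constructed weak solutions. Small classical solutions without viscosity were obtained by Carrillo, Duan and Moussa \cite{CDM} for an incompressible fluid, and by Duan and Liu \cite{DL} for a compressible one. Recently, Ni \cite{Ni} treated the incompressible case by compensating functions, and Li, Ni and Zhang \cite{LNZ} justified the low Mach number limit. Li and Shou \cite{LS} proved uniform bounds, the rate $O(\mu)$ and decay in critical Besov spaces. In these perturbative works the energy estimates close with spatial derivatives alone, but the Fokker--Planck operator is not multiplied by the unknown density as it is in \eqref{orig}.

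\subsection{Main results}
Let $M=(2\pi)^{-3/2}e^{-|v|^2/2}$, and write $\rho=1+\varrho$ and $F=M+\sqrt Mf$. Put
\[
a=\int_{\R^3}\sqrt Mf\dd v,\qquad b=\int_{\R^3}v\sqrt Mf\dd v,\qquad \mathbf Pf=(a+b\cdot v)\sqrt M,
\]
and $\mathcal L=\Delta_v-\frac14|v|^2+\frac32$. Then \eqref{orig} becomes
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_t\varrho+u\cdot\nabla\varrho+\rho\dv u=0,\\
&\partial_tu+u\cdot\nabla u+\rho^{-1}P'(\rho)\nabla\varrho-\mu\rho^{-1}\Delta u=b-u-au,\\
&\partial_tf+v\cdot\nabla f=\rho\big(\mathcal Lf-u\cdot\nabla_vf+\tfrac12u\cdot vf+u\cdot v\sqrt M\big).
\end{aligned}\right.
\end{equation}
With $\|g\|_\nu^2=\iint(|\nabla_vg|^2+(1+|v|^2)g^2)\dd x\dd v$, the energy and dissipation of \cite{LNW} are
\begin{align*}
\mathcal E&=\|(\varrho,u)\|_{H^3}^2+\|f\|_{H^3_{x,v}}^2,\\
\mathcal D&=\|b-u\|_{H^3}^2+\|\nabla(\varrho,a,b)\|_{H^2}^2+\sum_{|\alpha|+|\beta|\le3}\|\partial_x^\alpha\partial_v^\beta\IP f\|_\nu^2 .
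\end{align*}
As in \cite{LNW}, the word ``classical'' refers to this level of regularity. Precisely, a \emph{classical solution} is a distributional solution with $\rho>0$ that is continuous in time with values in $H^3\times H^3\times H^3_{x,v}$, and for which $\mathcal D+\mu\|\nabla u\|_{H^3}^2$ is locally integrable in time.

The first theorem covers the viscous and the inviscid system together.

\begin{thm}\label{T1}
There are constants $\varepsilon_0,C>0$, depending only on $P$, with the following property. Let $0\le\mu\le1$, $f_0\in H^3_{x,v}$, $M+\sqrt Mf_0\ge0$ and
\begin{equation}\label{small}
\|(\varrho_0,u_0)\|_{H^3}^2+\|f_0\|_{L^2_v(H^3)}^2\le\varepsilon_0 .
\end{equation}
Then \eqref{sys} has a unique global classical solution with data $(\varrho_0,u_0,f_0)$. It satisfies $\rho\ge\frac12$, $F\ge0$ and
\begin{equation}\label{bound}
\sup_{t\ge0}\mathcal E(t)+\int_0^\infty\big(\mathcal D+\mu\|\nabla u\|_{H^3}^2\big)\dd t\le C\mathcal E(0).
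\end{equation}
\end{thm}

In the next two theorems, $(\varrho^\mu,u^\mu,f^\mu)$ is a solution from Theorem \ref{T1} with viscosity $\mu$, and $(\varrho,u,f)$ is one with viscosity $0$.

\begin{thm}\label{T2}
Suppose that $(\varrho_0^\mu,u_0^\mu,f_0^\mu)\to(\varrho_0,u_0,f_0)$ in $H^3\times H^3\times H^3_{x,v}$ as $\mu\to0$. Then $(\varrho^\mu,u^\mu,f^\mu)\to(\varrho,u,f)$ weakly-$*$ in $L^\infty(\R_+;H^3\times H^3\times H^3_{x,v})$ and strongly in $L^\infty(\R_+;H^2\times H^2\times H^2_{x,v})$.
\end{thm}

\begin{thm}\label{T3}
Write $\tilde\varrho=\varrho^\mu-\varrho$, and similarly for the other unknowns. Let $\widetilde{\mathcal E}=\|(\tilde\varrho,\tilde u)\|_{H^1}^2+\|\tilde f\|_{H^1_{x,v}}^2$, and let $\mathcal E(0)$ be the initial energy of the inviscid solution. Then
\begin{multline}\label{rate}
\sup_{t\ge0}\widetilde{\mathcal E}(t)+\int_0^\infty\Big(\|\tilde b-\tilde u\|_{H^1}^2+\|\nabla\tilde\varrho\|_{L^2}^2+\|\nabla\tilde f\|_{L^2_{x,v}}^2+\sum_{|\alpha|+|\beta|\le1}\|\partial_x^\alpha\partial_v^\beta\IP\tilde f\|_\nu^2\Big)\dd t\\
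\le C\big(1+\mathcal E(0)\big)\big(\widetilde{\mathcal E}(0)+\mu^2\big),
\end{multline}
where $C$ depends only on $P$.
\end{thm}

To state the decay rates, let $\mathcal Z_q=L^q\times L^q\times L^2_v(L^q_x)$.

\begin{thm}\label{T4}
In Theorem \ref{T1}, assume also that $(\varrho_0,u_0,f_0)\in\mathcal Z_q$ for some $1\le q\le2$, and put $\sigma=\frac32(\frac1q-\frac12)$. Then
\begin{gather}
\|(\varrho,u,f)(t)\|_{\mathcal Z_p}\le C(1+t)^{-\frac32\left(\frac1q-\frac1{\min\{p,6\}}\right)},\qquad2\le p\le\infty,\label{dec1}\\
\|\nabla(\varrho,u)(t)\|_{H^2}+\|\nabla f(t)\|_{L^2_v(H^2)}\le C(1+t)^{-\sigma-\frac12},\label{dec2}\\
\|(b-u)(t)\|_{L^2}+\|\IP f(t)\|_{L^2_{x,v}}\le C(1+t)^{-\sigma-\frac12},\label{dec3}
\end{gather}
where $C$ depends only on $P$ and the $\mathcal Z_q$ norm of the data.
\end{thm}

\begin{rem}
These statements contain Theorems 1.1--1.4 of \cite{LNW}. (For their Theorem 1.2, note that if the limiting data satisfy \eqref{small} with $\varepsilon_0/2$, then the approximating data satisfy \eqref{small} for small $\mu$.) They are slightly stronger: the velocity derivatives of $f_0$ need not be small, the strong convergence in Theorem \ref{T2} is global, and $q$ is not restricted to $[1,\frac65)$. The periodic variant in \cite[Section 7]{LNW} is not considered here.
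\end{rem}

\subsection{Difficulties and strategy of the proof}
There are two difficulties. The friction produces quadratic terms with no spatial derivative, and the nonlinear term $\varrho\mathcal Lf$ is of second order in $v$ and has a quadratic weight. The proof rests on three observations.

\emph{First, both difficulties are removed by a factorization.} Let $A=\nabla_v+\frac v2$, and let $B$ map the unknown $U$ to $Af-u\sqrt M$. All friction and diffusion terms in \eqref{sys} are expressed through the single quantity $W=BU-uf$. Up to one harmless term, they equal $-B^*(\rho W)$. The energy dissipates $\|BU\|^2$, so a source $B^*G$ costs only $\|G\|^2$. The nonlinear terms therefore need no macro-micro expansion in the main estimate.

\emph{Second, one nonlinear estimate is enough.} Write the system as $\partial_tU=\Phi_\mu(U)$. For small $U$, arbitrary $V$ and $k=1,2$, we prove in a fixed inner product on $H^k$ that
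\[
\ip{\Phi_\mu'(U)V}{V}_k+\lambda D_k(V)\le CD_3(U)\|V\|_k^2 ,
\]
where $D_k$ is the dissipation of order $k$. The choices $V=U$ and $V=\partial_jU$ give the $H^3$ bound. They apply directly to Galerkin approximations, so no local existence theory is needed. Taking for $V$ the difference of two solutions gives uniqueness and the inviscid limit. The choice $V=\partial_jU$ also shows that $\|\nabla U\|_{H^2}$ is nonincreasing up to a constant factor, which replaces the linear decay analysis.

\emph{Third, velocity regularity is a linear question.} Once $(\rho,u)$ is known, one lemma exchanges an $x$-derivative for a $v$-derivative. It serves both for solutions and for differences.

The individual tools are known. The form $\mathcal L=-A^*\cdot A$ is the starting point of hypocoercivity \cite{V}, and $\sqrt MW$ is the flux that appears in the entropy dissipation of \cite{CG,MV}. The correction to the inner product is a compensating function in the sense of \cite{SK}; its terms are, up to normalization, those of \cite{CDM,DL,LNW}. The density variable is the usual symmetrizing one, cf.\ \cite{MUK}. Deducing stability from the linearized equation along a path is a standard device, see for instance \cite{BB}. Section \ref{S5} uses Schonbek's Fourier splitting \cite{Sch}, and the decay of the gradient is deduced from its almost monotonicity as in \cite{Ni}. Our contribution is the reduction of the whole problem to the inequality above and one linear lemma.

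\subsection{Outline of the paper}
Section 2 fixes the notation and rewrites the system. Section 3 proves the main inequality and Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Section 4, and Theorem \ref{T4} in Section 5.

\section{Preliminaries}

\subsection{Notation}
The symbols $\nabla$, $\Delta$, $\partial_j$ and $\partial^\alpha$ act on $x$, and repeated indices are summed. The inner product of $L^2_v$ is $\langle\cdot,\cdot\rangle$, and its norm is $|\cdot|$. Let $\Sigma\subset L^2_v$ be the Hilbert space with norm $|g|_\Sigma^2=|\nabla_vg|^2+|vg|^2+|g|^2$, and let $\Sigma'\supset L^2_v$ be its dual. The operators $v_j$ and $\partial_{v_j}$ are bounded from $\Sigma$ to $L^2_v$ and from $L^2_v$ to $\Sigma'$.

We regard functions of $(x,v)$ as functions of $x$ with values in $L^2_v$. For functions with values in $\R^n$, in $L^2_v$ or in a product of these, we put
\[
(\varphi,\psi)_k=\sum_{|\alpha|\le k}(\partial^\alpha\varphi,\partial^\alpha\psi)_{L^2},\qquad\|\varphi\|_k^2=(\varphi,\varphi)_k,\qquad\tn\varphi_k=\|\varphi\|_k+\|\varphi\|_{L^{6/5}_x},
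\]
and we call the corresponding Sobolev space $H^k$. Thus $\|\cdot\|_k$ contains no velocity derivatives. The norms of $H^k(\Sigma)$ and $H^k(\Sigma')$ are $\|\cdot\|_{k,\Sigma}$ and $\|\cdot\|_{k,\Sigma'}$, and $(\cdot,\cdot)_k$ also denotes their duality.

Unless stated otherwise, $C$ and the constants in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on $P$. The number $\delta\in(0,1)$ also depends only on $P$. It will be decreased finitely many times, which does not affect those constants.

\subsection{Useful lemmas}

\begin{lem}\label{prod}
In the following products, one factor may take values in a Hilbert space:
\begin{align}
&\|\varphi\psi\|_k\lesssim\|\varphi\|_k\|\nabla\psi\|_1,\qquad\tn{\varphi\psi}_k\lesssim\|\varphi\|_k\|\psi\|_2&&(0\le k\le2),\label{p1}\\
&\|[\partial^\alpha,\psi]\partial_j\varphi\|_0\lesssim\|\psi\|_3\|\nabla\varphi\|_{|\alpha|-1}&&(1\le|\alpha|\le3).\label{p2}
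\end{align}
Moreover,
\begin{equation}\label{p3}
|(R,V)_0|\lesssim\|R\|_{L^{6/5}_x}\|\nabla V\|_0,\qquad|(R,V)_k|\lesssim\tn R_k\|\nabla V\|_{k-1}\quad(k\ge1).
\end{equation}
\end{lem}

\begin{proof}
We use $\|\psi\|_{L^6}\lesssim\|\nabla\psi\|_0$, $\|\psi\|_{L^3}\lesssim\|\psi\|_1$ and $\|\psi\|_{L^\infty}\lesssim\|\nabla\psi\|_1$. In the Leibniz expansion for \eqref{p1}, put $\psi$, $\nabla\psi$, $\nabla^2\psi$ in $L^\infty$, $L^6$, $L^2$ respectively, and the other factor in $L^2$, $L^3$, $L^\infty$. For \eqref{p2}, do the same with $\nabla\psi$, $\nabla^2\psi$, $\nabla^3\psi$. Finally, $L^2\cdot L^3\subset L^{6/5}=(L^6)'$.
\end{proof}

Let $\Theta$ be smooth near $0$ and $\|z\|_3\le\delta$. The chain rule and the same embeddings give
\begin{equation}\label{comp}
\|\Theta(z)-\Theta(0)\|_3\lesssim\|z\|_3,\qquad\|\nabla\Theta(z)\|_2\lesssim\|\nabla z\|_2 .
\end{equation}
Hence multiplication by $\Theta(z)$ is bounded for the norms $\|\cdot\|_k$, $k\le2$, and for $\|\nabla\cdot\|_0$.

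Two textbook facts will justify the energy identities.

\begin{lem}\label{text}
{\rm(i) (Lions--Magenes; \cite[Chapter III, Lemma 1.2]{T}.)} Let $X\subset H\subset X'$ be Hilbert spaces with dense continuous embeddings. If $z\in L^2(0,T;X)$ and $\partial_tz\in L^2(0,T;X')$, then $z\in C([0,T];H)$ and $\ddt\|z\|_H^2=2\langle\partial_tz,z\rangle_{X',X}$.

{\rm(ii) (Friedrichs; \cite[Appendix C]{BS}.)} Let $J_\epsilon$ be a standard mollifier in $x$, let $\psi$ be bounded and Lipschitz, and let $z\in L^2$. Then $\|[J_\epsilon,\psi\partial_j]z\|_0$ is at most $C\|\nabla\psi\|_{L^\infty}\|z\|_0$ and tends to $0$ as $\epsilon\to0$.
\end{lem}

\subsection{Properties of $\mathcal L$ and reformulation of the system}
Set
\[
\chi=\sqrt M,\qquad\chi_{ij}=(v_iv_j-\delta_{ij})\chi,\qquad A=\nabla_v+\tfrac v2,\qquad A^*=-\nabla_v+\tfrac v2 .
\]
Then $\mathcal L=-A^*\cdot A$, $A\chi=0$, $A_i^*\chi=v_i\chi$ and $A_i^*(v_j\chi)=\chi_{ij}$. The Hermite functions $(A^*)^\beta\chi$ form an orthogonal basis of $L^2_v$. On those of degree $|\beta|=n$, the operator $A^*\cdot A$ equals $n$. The operator $\mathbf P$ is the projection onto degrees $0$ and $1$. Since $|Ag|^2=|\nabla_vg|^2+\frac14|vg|^2-\frac32|g|^2$, we have
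\begin{equation}\label{coer}
|g|_\Sigma^2\sim|Ag|^2+|g|^2,\qquad\text{and}\qquad|g|_\Sigma\sim|Ag|\quad\text{if }\mathbf Pg=0 .
\end{equation}
For $V=(s,w,g)\in\R\times\R^3\times\Sigma$ and $G\in(L^2_v)^3$, define the mutually adjoint operators
\[
BV=Ag-w\chi,\qquad B^*G=\big(0,\,-\langle G,\chi\rangle,\,A^*\cdot G\big).
\]
Write $g=(a+b\cdot v)\chi+h$ with $\mathbf Ph=0$. Then $BV=(b-w)\chi+Ah$ and $Ah\perp\chi$, so
\begin{equation}\label{B}
|BV|^2\sim|b-w|^2+|h|_\Sigma^2 .
\end{equation}

We replace $\varrho$ by $r=\int_1^\rho y^{-1}\sqrt{P'(y)}\dd y$. Near $r=0$, the quantities $\rho$, $\varrho$, $c=\sqrt{P'(\rho)}$ and $\kappa=\rho^{-1}-1$ are smooth functions of $r$. By \eqref{comp}, $\|\varrho\|_3\sim\|r\|_3$ and $\|\nabla\varrho\|_2\sim\|\nabla r\|_2$ for small $r$. We take $\delta$ so small that $\|r\|_3\le\delta$ implies $|\varrho|\le\frac12$. With
\[
U=(r,u,f),\qquad W=BU-uf,
\]
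we have $\langle W,\chi\rangle=b-u-au$, and \eqref{sys} reads
\begin{equation}\label{sym}
\left\{\begin{aligned}
&\partial_tr+u\cdot\nabla r+c\dv u=0,\\
&\partial_tu+u\cdot\nabla u+c\nabla r-\mu(1+\kappa)\Delta u=\langle W,\chi\rangle,\\
&\partial_tf+v\cdot\nabla f=-\rho A^*\cdot W.
\end{aligned}\right.
\end{equation}
The right-hand side equals $-B^*(\rho W)-(0,\langle\varrho W,\chi\rangle,0)$. With $c_0=\sqrt{P'(1)}$, the system is therefore
\begin{equation}\label{abs}
\partial_tU=\Phi_\mu(U):=-\mathbb L_\mu U+N(U)+B^*(uf-\varrho W),
\end{equation}
where
\begin{align*}
\mathbb L_\mu V&=(c_0\dv w,\ c_0\nabla s-\mu\Delta w,\ v\cdot\nabla g)+B^*BV,\\
N(U)&=-Z_j(U)\partial_jU+\big(0,\ \mu\kappa\Delta u-\langle\varrho W,\chi\rangle,\ 0\big),\\
Z_j(U)V&=\big(u_js+(c-c_0)w_j,\ u_jw+(c-c_0)s\,\mathbf e_j,\ 0\big).
\end{align*}
Each $Z_j$ is a symmetric matrix acting on the fluid components. It depends smoothly on $(r,u)$ and vanishes at $0$. The dissipation of order $k\ge1$ is the nonnegative quadratic form
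\[
D_k(V)=D^\mu_k(V):=\|\nabla V\|_{k-1}^2+\|BV\|_k^2+\mu\|\nabla w\|_k^2 .
\]
We call $V$ \emph{admissible} if $V\in H^3$ and $D_3(V)<\infty$. In that case $g\in H^3(\Sigma)$, by \eqref{B}.

\section{Global existence of classical solutions}

\subsection{A priori estimates}
The estimates of this subsection concern arbitrary admissible functions; time does not appear. For $V=(s,w,g)$ let $a,b,h$ be as in \eqref{B}, and let $\Gamma_{ij}=\langle g,\chi_{ij}\rangle=\langle h,\chi_{ij}\rangle$. For $k=1,2$, let $\mathcal I_k$ be the symmetric bilinear form with
\[
\mathcal I_k(V,V)=2(\Gamma_{ij},\partial_jb_i)_{k-1}+(b,\nabla a)_{k-1}+c_0^{-1}(w,\nabla s)_{k-1}.
\]
Denote the components and moments of a second function $\dot V$ by dots. Integration by parts gives
\begin{equation}\label{I}
2\mathcal I_k(\dot V,V)=2(\dot\Gamma_{ij},\partial_jb_i)+(\dot b,\nabla a-2\dv\Gamma)-(\dot a,\dv b)+c_0^{-1}\big[(\dot w,\nabla s)-(\dot s,\dv w)\big],
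\end{equation}
with all products taken in $H^{k-1}$. Moments are bounded functionals on $\Sigma'$, so
\begin{equation}\label{Ib}
|\mathcal I_k(R+B^*G,V)|\lesssim\big(\|R\|_{k-1}+\|G\|_{k-1}\big)\|\nabla V\|_{k-1}.
\end{equation}
In particular, for small $\eta>0$,
\[
\ip{\cdot}{\cdot}_k:=(\cdot,\cdot)_k+\eta\,\mathcal I_k
\]
is an inner product on $H^k$ equivalent to the usual one. By \eqref{p3} and \eqref{Ib},
\begin{equation}\label{src}
|\ip{R+B^*G}{V}_k|\lesssim\big(\tn R_k+\|G\|_k\big)D_k(V)^{1/2}.
\end{equation}

\begin{lem}\label{lin}
One can fix $\eta,\lambda>0$, depending only on $P$, so that $\ip{\mathbb L_\mu V}{V}_k\ge3\lambda D_k(V)$ for $k=1,2$ and all admissible $V$.
\end{lem}

\begin{proof}
Put $X=\|\nabla V\|_{k-1}$ and $Y^2=\|BV\|_k^2+\mu\|\nabla w\|_k^2$. The first-order part of $\mathbb L_\mu$ is skew-symmetric, so $(\mathbb L_\mu V,V)_k=Y^2$. The components and moments of $\dot V=-\mathbb L_\mu V$ are
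\begin{gather*}
\dot s=-c_0\dv w,\qquad\dot w=-c_0\nabla s+\{\mu\Delta w+b-w\},\\
\dot a=-\dv b,\qquad\dot b=-\nabla a-\{\dv\Gamma+b-w\},\\
\dot\Gamma_{ij}=-\partial_ib_j-\partial_jb_i-\{\langle v\cdot\nabla h,\chi_{ij}\rangle+2\Gamma_{ij}\}.
\end{gather*}
By \eqref{B} and $\mu\le1$, the terms in braces are $O(Y)$ in $H^{k-1}$, and so are $\dv\Gamma$, $\nabla h$ and $\nabla(b-w)$. Insert these formulas in \eqref{I} and use $(\partial_ib_j,\partial_jb_i)=\|\dv b\|^2$. With all norms in $H^{k-1}$, we get
\begin{align*}
2\mathcal I_k(\mathbb L_\mu V,V)&=2\|\nabla b\|^2+\|\nabla a\|^2+\|\nabla s\|^2+\|\dv b\|^2-\|\dv w\|^2+O(XY+Y^2)\\
&=X^2+O(XY+Y^2),
\end{align*}
because $X^2=\|\nabla s\|^2+\|\nabla w\|^2+\|\nabla a\|^2+\|\nabla b\|^2+\|\nabla h\|^2$. Thus $\ip{\mathbb L_\mu V}{V}_k\ge\frac\eta4X^2+(1-C\eta)Y^2$. Since $D_k(V)=X^2+Y^2$, it suffices to take $\eta$ small.
\end{proof}

The next proposition is the main estimate of the paper.

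\begin{prop}\label{key}
Let $k\in\{1,2\}$. If $U$ and $V$ are admissible and $\|U\|_3\le\delta$, then
\begin{equation}\label{K1}
\ip{\Phi_\mu'(U)V}{V}_k+\lambda D_k(V)\le CD_3(U)\|V\|_k^2 .
\end{equation}
If $\bar U$ is also admissible and $\|\bar U\|_3\le\delta$, then
\begin{equation}\label{K2}
\ip{\Phi_\mu(U)-\Phi_\mu(\bar U)}{U-\bar U}_k+\lambda D_k(U-\bar U)\le C\big(D_3(U)+D_3(\bar U)\big)\|U-\bar U\|_k^2 .
\end{equation}
\end{prop}

\begin{proof}
Write $d=D_3(U)^{1/2}$ and $D=D_k(V)$. The derivatives of $uf$ and $\varrho W$ in the direction $V=(s,w,g)$ are
\[
G_1=wf+ug,\qquad G_2=\rho'(r)sW+\varrho(BV-G_1).
\]
Hence $\Phi_\mu'(U)V=-\mathbb L_\mu V+Q+R+B^*(G_1-G_2)$, where
\begin{align*}
Q&=-Z_j(U)\partial_jV+(0,\mu\kappa\Delta w,0),\\
R&=-(Z_j'(U)V)\partial_jU+\big(0,\ \mu\kappa'(r)s\Delta u-\langle G_2,\chi\rangle,\ 0\big).
\end{align*}
By \eqref{p1}, $\|W\|_2\lesssim d$ and $\|G_1\|_k\lesssim d\|V\|_k$. Also $\|\nabla U\|_2+\mu\|\Delta u\|_2\lesssim d$. A second use of \eqref{p1} gives
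\[
\tn{G_2}_k+\tn R_k\lesssim d\|V\|_k+\delta D^{1/2}.
\]
Therefore, by \eqref{src},
\begin{equation}\label{low}
|\ip{R+B^*(G_1-G_2)}{V}_k|\lesssim d\|V\|_kD^{1/2}+\delta D .
\end{equation}

We claim that $|\ip QV_k|\lesssim\delta D$. By \eqref{p1}, $\tn Q_{k-1}\lesssim\delta D^{1/2}$. This bounds $\mathcal I_k(Q,V)$ and $(Q,V)_0$, by \eqref{Ib} and \eqref{p3}. For $1\le|\alpha|\le k$, we integrate by parts once. The symmetry of $Z_j$ and Lemma \ref{prod} give
\begin{align*}
|(\partial^\alpha(Z_j\partial_jV),\partial^\alpha V)_0|&=\big|\big([\partial^\alpha,Z_j]\partial_jV-\tfrac12(\partial_jZ_j)\partial^\alpha V,\ \partial^\alpha V\big)_0\big|\lesssim\delta\|\nabla V\|_{k-1}^2,\\
\mu|(\partial^\alpha(\kappa\Delta w),\partial^\alpha w)_0|&\le\mu\|\kappa\Delta w\|_{k-1}\|\nabla w\|_k\lesssim\delta\mu\|\nabla w\|_k^2 .
\end{align*}
This proves the claim. Together with \eqref{low} and Lemma \ref{lin}, it yields
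\[
\ip{\Phi_\mu'(U)V}{V}_k\le-3\lambda D+C\delta D+Cd\|V\|_kD^{1/2}.
\]
For small $\delta$, Young's inequality gives \eqref{K1}.

To prove \eqref{K2}, apply \eqref{K1} with $V=U-\bar U$ at the point $\bar U+\theta V$, and integrate over $0\le\theta\le1$. Here we use that $\|\cdot\|_3$ and $D_3$ are convex.
\end{proof}

\subsection{Construction of the solution}

\begin{prop}\label{ex}
There is $\delta_0>0$, depending only on $P$, such that for $\|U_0\|_3\le\delta_0$ equation \eqref{abs} has a unique solution $U\in C([0,\infty);H^3)$ with $U(0)=U_0$ and $D_3(U)\in L^1_{\rm loc}([0,\infty))$. It satisfies $\|U(t)\|_3\le\delta/2$ and, for $0\le\tau\le t$,
\begin{equation}\label{en}
\|U(t)\|_3^2+\int_\tau^tD_3(U)\lesssim\|U(\tau)\|_3^2,\qquad\|\nabla U(t)\|_2\lesssim\|\nabla U(\tau)\|_2 .
\end{equation}
\end{prop}

\begin{proof}
\emph{Approximation.} For $n\ge2$, let $\Pi_n$ restrict all components to spatial frequencies $|\xi|\le n$, and the kinetic component to Hermite degrees at most $n$. It commutes with $\partial_j$. It is symmetric for $\ip\cdot\cdot_2$, since $\mathcal I_2$ has constant coefficients and involves only degrees at most $2$. Derivatives and multiplication by $v$ are bounded on the range of $\Pi_n$. Hence
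\[
\partial_tU_n=\Pi_n\Phi_\mu(U_n),\qquad U_n(0)=\Pi_nU_0,
\]
is an ordinary differential equation in this range, with a Lipschitz right-hand side on the ball $\|U_n\|_3\le\delta$. Note that $\Phi_\mu(0)=0$ and $\partial_t\partial_jU_n=\Pi_n\Phi_\mu'(U_n)\partial_jU_n$.

Put $E_0=\ip{U_n}{U_n}_2$ and $E_1=\sum_j\ip{\partial_jU_n}{\partial_jU_n}_2$. While $\|U_n\|_3\le\delta$, inequality \eqref{K2} with $\bar U=0$ and inequality \eqref{K1} with $V=\partial_jU_n$ give
\begin{equation}\label{two}
\tfrac12E_0'+\lambda D_2(U_n)\le CD_3(U_n)E_0,\qquad\tfrac12E_1'+\lambda\sum_jD_2(\partial_jU_n)\le CD_3(U_n)E_1 .
\end{equation}
We have $E_0+E_1\sim\|U_n\|_3^2$ and $D_2(U_n)+\sum_jD_2(\partial_jU_n)\ge D_3(U_n)$. For small $\delta$, the sum of the two inequalities therefore gives
\[
(E_0+E_1)'+\lambda D_3(U_n)\le0 .
\]
If $\delta_0$ is small, $U_n$ thus stays in the ball of radius $\delta/2$, is global, and satisfies the first bound in \eqref{en} with $\tau=0$. The second bound follows from Gronwall's lemma for $E_1\sim\|\nabla U_n\|_2^2$ in \eqref{two}.

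\emph{Passage to the limit.} By \eqref{coer}, the Hermite truncations are uniformly bounded and converge strongly to the identity on $\Sigma$ and on $\Sigma'$. So $U_n$ is bounded in $L^2(0,T;H^3(\R^4\times\Sigma))$, and $\partial_tU_n$ is bounded in $L^2(0,T;H^2(\R^4\times\Sigma'))$, for every $T$. Along a subsequence, both converge weakly, and $U_n(t)\rightharpoonup U(t)$ in $H^3$ for every $t$. By the Arzel\`a--Ascoli theorem, $(r_n,u_n)\to(r,u)$ locally uniformly in $(t,x)$. Every term of $\Phi_\mu(U)$ is a smooth function of $(r,u)$ times a linear expression in $U$. Hence $U$ solves \eqref{abs}. The bounds with $\tau=0$ follow by lower semicontinuity.

\emph{Continuity in time.} Lemma \ref{text}(i) gives $U\in C([0,T];H^2)$. For $|\alpha|=3$, the function $Y=\partial^\alpha U$ satisfies
\[
\partial_tY+\mathbb L_\mu Y+Z_j(U)\partial_jY=R+B^*G+(0,\sqrt\mu\dv H,0)
\]
with $R,G,H\in L^2(0,T;L^2)$, by Lemma \ref{prod} and the algebra property of $H^3$. By Lemma \ref{text}(ii), $J_\epsilon Y\in C([0,T];L^2)$ satisfies the same equation with sources converging to $R,G,H$ in $L^2(0,T;L^2)$. In the $L^2$ energy identity for $J_\epsilon Y-J_{\epsilon'}Y$, the term with $\mathbb L_\mu$ absorbs the last two sources. Gronwall's lemma then shows that $J_\epsilon Y$ is Cauchy in $C([0,T];L^2)$. Thus $U\in C([0,T];H^3)$.

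\emph{Uniqueness.} Suppose that another solution $\bar U$ agrees with $U$ up to some time. By continuity, $\|\bar U\|_3\le\delta$ for a little longer. On that interval, \eqref{K2} and Gronwall's lemma give $\bar U=U$. So the two solutions agree for all time.

Finally, decrease $\delta_0$ so that the construction applies to every $U(\tau)$ as initial value. Uniqueness then gives \eqref{en} for all $\tau$.
\end{proof}

\subsection{Velocity derivatives}
Fix a solution from Proposition \ref{ex} and consider the linear operator
\[
\mathcal K=\partial_t+v\cdot\nabla+\rho A^*\cdot(A-u)=\partial_t+v\cdot\nabla+\rho\big(-\Delta_v+\tfrac14|v|^2-\tfrac32+u\cdot\nabla_v-\tfrac12u\cdot v\big).
\]
Its commutator with a velocity derivative is
\[
\mathcal C_j:=[\partial_{v_j},\mathcal K]=\partial_j+\tfrac\rho2(v_j-u_j).
\]
Let $\mathcal X_m$ be the space of $h\in C([0,\infty);H^m)$ for which
\[
[h]_m^2:=\sup_{t\ge0}\|h\|_m^2+\int_0^\infty\|h\|_{m,\Sigma}^2\dd t<\infty .
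\]

\begin{lem}\label{trade}
Let $0\le m\le2$, $h\in\mathcal X_{m+1}$ and $1\le j\le3$. Then $\partial_{v_j}h\in\mathcal X_m$ and
\[
[\partial_{v_j}h]_m^2\lesssim\|\partial_{v_j}h(0)\|_m^2+[h]_{m+1}^2+\int_0^\infty\|\partial_{v_j}\mathcal Kh\|_{m,\Sigma'}^2\dd t,
\]
provided that the right-hand side is finite.
\end{lem}

\begin{proof}
For $0<\epsilon\le1$, let $T_\epsilon$ be the translation by $\epsilon\mathbf e_j$ in $v$. It is uniformly bounded on $\Sigma$ and on $\Sigma'$. The difference quotient $z=\epsilon^{-1}(T_\epsilon-1)h$ belongs to $\mathcal X_{m+1}$ and satisfies
\[
\mathcal Kz=\epsilon^{-1}(T_\epsilon-1)\mathcal Kh-\big(\mathcal C_j+\tfrac14\epsilon\rho\big)T_\epsilon h .
\]
A difference quotient is an average of translates of the derivative. Hence $\|z(0)\|_m\le\|\partial_{v_j}h(0)\|_m$ and
\begin{equation}\label{dq}
\|z\|_m+\|\mathcal Kz\|_{m,\Sigma'}\lesssim\|h\|_{m+1,\Sigma}+\|\partial_{v_j}\mathcal Kh\|_{m,\Sigma'} .
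\end{equation}
Since $\nabla z\in L^2(\R_+;H^m)$, we have $\partial_tz\in L^2(\R_+;H^m(\Sigma'))$ and $(v\cdot\nabla z,z)_m=0$. By Lemma \ref{text}(i) and \eqref{p1},
\[
\frac12\ddt\|z\|_m^2+\|Az\|_m^2=(\rho uz-\varrho Az,Az)_m+(\mathcal Kz,z)_m\le C\delta\|z\|_{m,\Sigma}^2+\|\mathcal Kz\|_{m,\Sigma'}\|z\|_{m,\Sigma}.
\]
For small $\delta$, \eqref{coer} now gives
\[
[z]_m^2\lesssim\|z(0)\|_m^2+\int_0^\infty\big(\|z\|_m^2+\|\mathcal Kz\|_{m,\Sigma'}^2\big)\dd t .
\]
Insert \eqref{dq} and let $\epsilon\to0$ to obtain the estimate. Continuity in time follows from Lemma \ref{text}(i), because $\mathcal K\partial_{v_j}h=\partial_{v_j}\mathcal Kh-\mathcal C_jh$ and $\nabla\partial_{v_j}h\in L^2(\R_+;H^m)$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
For small $\varepsilon_0$, Proposition \ref{ex} applies. By \eqref{comp} and \eqref{B}, it gives all the assertions except the regularity in $v$ and the sign of $F$.

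Let $h=\IP f$. By \eqref{B} and \eqref{en}, $[h]_3^2\lesssim\mathcal E(0)$. The projection $\mathbf P$ commutes with $A^*\cdot A$, and
\[
\IP A_i^*(\chi+f)=b_j\chi_{ij}+A_i^*h,\qquad\IP(v\cdot\nabla\mathbf Pf)=\partial_ib_j\,\chi_{ij}.
\]
The kinetic equation is $\mathcal K(\chi+f)=0$. Applying $\mathbf I-\mathbf P$ to it, we find
\begin{equation}\label{heq}
\mathcal Kh=S:=(\rho u_ib_j-\partial_ib_j)\chi_{ij}+\mathbf P(v\cdot\nabla h).
\end{equation}
Since $S$ has Hermite degree at most $2$, \eqref{p1} gives $\|\partial_v^\beta S\|_2\lesssim\|\nabla U\|_2$ for $|\beta|\le2$.

We prove by induction on $|\beta|\le3$ that $h_\beta=\partial_v^\beta h$ belongs to $\mathcal X_{3-|\beta|}$, with
\begin{equation}\label{hb}
[h_\beta]_{3-|\beta|}^2\lesssim\mathcal E(0).
\end{equation}
Assume this up to the order $|\beta|\le2$, and put $m=2-|\beta|$. By the Leibniz rule,
\[
\mathcal Kh_\beta=\partial_v^\beta S-\sum_j\Big(\beta_j\mathcal C_jh_{\beta-\mathbf e_j}+\frac\rho4\beta_j(\beta_j-1)h_{\beta-2\mathbf e_j}\Big).
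\]
So $\int_0^\infty\|\mathcal Kh_\beta\|_m^2\dd t\lesssim\mathcal E(0)$, by \eqref{en} and the induction hypothesis. As $\partial_{v_j}$ is bounded from $L^2_v$ to $\Sigma'$, Lemma \ref{trade} gives \eqref{hb} for $\beta+\mathbf e_j$. Together with $\|\mathbf Pf\|_{H^3_{x,v}}\lesssim\|f\|_3$, this proves \eqref{bound} and the continuity of $f$ in $H^3_{x,v}$.

For the sign of $F$, let $z=\min\{\chi+f,0\}$. Then $z^2\le f^2$ pointwise, $\nabla z=1_{\{z<0\}}\nabla f$ and $Az=1_{\{z<0\}}Af$. We may therefore test $\mathcal K(\chi+f)=0$ with $z$; the chain rule in $t$ is justified by mollifying $f$ in time. This gives
\[
\frac12\ddt\|z\|_0^2=-\big(\rho(Az-uz),Az\big)_0\le C\|z\|_0^2 .
\]
Since $z(0)=0$, we get $z=0$, that is, $F\ge0$.\qed

\section{The vanishing viscosity limit}

Let $U^\mu$ and $U$ be the viscous and the inviscid solution, and let $V=U^\mu-U$. Then
\[
\partial_tV=\Phi_0(U^\mu)-\Phi_0(U)+R,\qquad R=\big(0,\ \mu(1+\kappa(r^\mu))\Delta u^\mu,\ 0\big).
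\]
Lemma \ref{prod} gives $\|R\|_1\lesssim\mu\|\nabla u^\mu\|_2$ and
\[
|(R,V)_0|\lesssim\mu\big(\|\nabla u^\mu\|_0+\|\kappa(r^\mu)\Delta u^\mu\|_{L^{6/5}}\big)\|\nabla V\|_0\lesssim\mu\|\nabla u^\mu\|_2\|\nabla V\|_0 .
\]
With \eqref{Ib}, it follows that $|\ip RV_1|\lesssim\mu\|\nabla u^\mu\|_2\|\nabla V\|_0$. We now use \eqref{K2} with $k=1$ and zero viscosity:
\[
\ddt\ip VV_1+\lambda D_1^0(V)\le C\big(D_3^0(U^\mu)+D_3^0(U)\big)\|V\|_1^2+C\mu^2\|\nabla u^\mu\|_2^2 .
\]
Since $D_3^0\le D_3^\mu$, Gronwall's lemma and \eqref{en} yield
\begin{equation}\label{stab}
\sup_{t\ge0}\|V\|_1^2+\int_0^\infty D_1^0(V)\dd t\lesssim\omega:=\|V(0)\|_1^2+\mu^2 .
\end{equation}
We have $\tilde\varrho=\tilde r\int_0^1\rho'(r+\theta\tilde r)\dd\theta$, and a similar formula for $\tilde r$ in terms of $\tilde\varrho$. By the remark after \eqref{comp}, $\|\tilde\varrho\|_1\sim\|\tilde r\|_1$ and $\|\nabla\tilde\varrho\|_0\sim\|\nabla\tilde r\|_0$. In particular, $\omega\lesssim\widetilde{\mathcal E}(0)+\mu^2$.

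\subsection{Proof of Theorem \ref{T2}}
By \eqref{stab}, the solutions converge in $L^2\times L^2\times L^2_{x,v}$, uniformly in time. By \eqref{bound}, they remain bounded in $L^\infty(\R_+;H^3\times H^3\times H^3_{x,v})$ as $\mu\to0$. This implies the weak-$*$ convergence, and interpolation gives the strong convergence.\qed

\subsection{Proof of Theorem \ref{T3}}
Let $\tilde h=h^\mu-h=\IP\tilde f$. By \eqref{B}, the estimate \eqref{stab} gives $[\tilde h]_1^2\lesssim\omega$ and controls everything in \eqref{rate} except $[\nabla_v\tilde h]_0^2$. Subtracting the two equations \eqref{heq}, we get
\[
\mathcal K^\mu\tilde h=S^\mu-S-A^*\cdot\big(\tilde\varrho Ah-(\rho^\mu u^\mu-\rho u)h\big).
\]
In each product, put the difference in $L^2_x$ and the other factor in $L^\infty_x$. Since $[\partial_{v_j},A_i]=[\partial_{v_j},A_i^*]=\frac12\delta_{ij}$, we obtain
\[
\|\nabla_v\mathcal K^\mu\tilde h\|_{0,\Sigma'}\lesssim\|\nabla V\|_0+\|V\|_0\big(\|\nabla U^\mu\|_1+\|\nabla U\|_1+\|h\|_{2,\Sigma}+\|\nabla_vh\|_{2,\Sigma}\big).
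\]
By \eqref{en}, \eqref{hb} and \eqref{stab}, the time integral of the square of the right-hand side is at most $C(1+\mathcal E(0))\omega$. Lemma \ref{trade} with $m=0$ gives
\[
[\nabla_v\tilde h]_0^2\lesssim\widetilde{\mathcal E}(0)+(1+\mathcal E(0))\omega,
\]
which proves \eqref{rate}.\qed

\section{Time-decay rates}\label{S5}

Put $e(t)=\|U(t)\|_3^2$ and $d=D_3(U)^{1/2}$. The two bounds in \eqref{en} give $t\|\nabla U(t)\|_2^2\lesssim\int_{t/2}^td^2\lesssim e(t/2)$. Hence
\begin{equation}\label{grad}
(1+t)\|\nabla U(t)\|_2^2\lesssim e(t/2).
\end{equation}
It remains to control the frequencies $|\xi|\lesssim(1+t)^{-1/2}$. For these, we only use that $\mathbb L_\mu$ is accretive.

\subsection{Low frequencies}
Let $G=uf-\varrho W$. Since $\|W\|_0\lesssim d$, the Cauchy--Schwarz inequality gives
\[
\|N(U)\|_{L^1_x}\lesssim e^{1/2}d,\qquad\|G\|_{L^1_x(L^2_v)}\lesssim e+e^{1/2}d .
\]
Take the Fourier transform of \eqref{abs} in $x$. For almost every $\xi$, the energy identity gives
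\[
\frac12\ddt|\widehat U|^2+|B\widehat U|^2\le|\widehat{N(U)}||\widehat U|+|\widehat G||B\widehat U| .
\]
Integrate in time and use $\sup e+\int_0^\infty d^2\lesssim e(0)\le1$. This yields
\[
|\widehat U(t,\xi)|^2\lesssim|\widehat U_0(\xi)|^2+\Big(\int_0^te^{1/2}d\Big)^2+\int_0^t(e^2+ed^2)\lesssim|\widehat U_0(\xi)|^2+e(0)\Big(1+\int_0^te\Big).
\]
By the H\"older and Hausdorff--Young inequalities, applied for each fixed $v$ to the kinetic component, $\int_{|\xi|\le\ell}|\widehat U_0|^2\dd\xi\lesssim\ell^{4\sigma}\|U_0\|_{\mathcal Z_q}^2$. Splitting the frequencies at $|\xi|=\ell\le1$, we conclude that
\begin{equation}\label{split}
e(t)\lesssim\ell^{4\sigma}\|U_0\|_{\mathcal Z_q}^2+\ell^3e(0)\Big(1+\int_0^te\Big)+\ell^{-2}\|\nabla U(t)\|_2^2 .
\end{equation}

\subsection{Proof of Theorem \ref{T4}}
Since $|r|\sim|\varrho|$ pointwise and $\|\nabla r\|_2\sim\|\nabla\varrho\|_2$, we may work with $U$. Fix $T$ and let $y=\sup_{t\le T}(1+t)^{2\sigma}e(t)$. As $0\le2\sigma\le\frac32$, we have for $t\le T$
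\[
\int_0^te\le y(1+t)^{\frac32-2\sigma}\int_0^\infty(1+\tau)^{-\frac32}\dd\tau=2y(1+t)^{\frac32-2\sigma},\qquad(1+t)^{2\sigma}e(t/2)\le2^{\frac32}y .
\]
Let $K\ge1$. For $t\ge K$, take $\ell^2=K/(1+t)$ in \eqref{split} and use \eqref{grad}. For $t\le K$, use $e(t)\lesssim e(0)$. We obtain
\[
y\le CK^{\frac32}\big(\|U_0\|_{\mathcal Z_q}^2+e(0)\big)+C\big(K^{\frac32}e(0)+K^{-1}\big)y .
\]
Choose first $K$ large and then $\varepsilon_0$ small, both depending only on $P$, so that the last term is at most $y/2$. Then $y$ is bounded independently of $T$, and $e(t)\le C(1+t)^{-2\sigma}$. Now \eqref{grad} gives \eqref{dec2}.

The Gagliardo--Nirenberg inequality in $x$ and H\"older's inequality in $v$ give $\|U\|_{\mathcal Z_p}\lesssim\|U\|_0^{1-\theta}\|\nabla U\|_0^\theta$ for $2\le p\le6$, with $\theta=\frac32-\frac3p$. Likewise $\|U\|_{\mathcal Z_p}\lesssim\|\nabla U\|_1$ for $6\le p\le\infty$. This proves \eqref{dec1}.

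Finally, the orthogonal projection of $U$ onto $(\ker B)^\perp$ is
\[
U^\perp=\big(0,\ \tfrac12(u-b),\ \tfrac12(b-u)\cdot v\chi+h\big).
\]
It satisfies $BU^\perp=BU$ and $|U^\perp|^2=\frac12|b-u|^2+|h|^2$. By \eqref{B}, its norm in $\R^4\times\Sigma$ is at most $C|BU|$. By \eqref{p1}, $\|N(U)\|_0+\|G\|_0\lesssim\|\nabla U\|_1+\delta\|BU\|_0$. Testing \eqref{abs} with $U^\perp$ therefore gives
\[
\frac12\ddt\|U^\perp\|_0^2+\|BU\|_0^2\le C\big(\|\nabla U\|_1+\delta\|BU\|_0\big)\|BU\|_0 .
\]
For small $\delta$ and some $\lambda_1>0$, it follows that
\[
\ddt\|U^\perp\|_0^2+\lambda_1\|U^\perp\|_0^2\le C\|\nabla U\|_1^2 .
\]
Gronwall's lemma and \eqref{dec2} yield \eqref{dec3}.\qed

\begin{thebibliography}{99}

\bibitem{BS} S. Benzoni-Gavage and D. Serre, \emph{Multidimensional Hyperbolic Partial Differential Equations}, Oxford University Press, 2007.

\bibitem{BB} S. Bianchini and A. Bressan, Vanishing viscosity solutions of nonlinear hyperbolic systems, \emph{Ann. of Math.} 161 (2005), 223--342.

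\bibitem{CDM} J. A. Carrillo, R. Duan and A. Moussa, Global classical solutions close to equilibrium to the Vlasov--Fokker--Planck--Euler system, \emph{Kinet. Relat. Models} 4 (2011), 227--258.

\bibitem{CG} J. A. Carrillo and T. Goudon, Stability and asymptotic analysis of a fluid-particle interaction model, \emph{Comm. Partial Differential Equations} 31 (2006), 1349--1379.

\bibitem{DL} R. Duan and S. Liu, Cauchy problem on the Vlasov--Fokker--Planck equation coupled with the compressible Euler equations through the friction force, \emph{Kinet. Relat. Models} 6 (2013), 687--700.

\bibitem{LMW} F. Li, Y. Mu and D. Wang, Strong solutions to the compressible Navier--Stokes--Vlasov--Fokker--Planck equations: global existence near the equilibrium and large time behavior, \emph{SIAM J. Math. Anal.} 49 (2017), 984--1026.

\bibitem{LNSW} F. Li, J. Ni, L.-Y. Shou and D. Wang, The incompressible inhomogeneous Navier--Stokes--Vlasov--Fokker--Planck equations: global well-posedness and inviscid limit, arXiv:2512.11220.

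\bibitem{LNW} F. Li, J. Ni and D. Wang, Global well-posedness and inviscid limit of the compressible Navier--Stokes--Vlasov--Fokker--Planck system with density-dependent friction force, arXiv:2603.07411.

\bibitem{LNWu} F. Li, J. Ni and M. Wu, Global strong solutions to a compressible fluid-particle interaction model with density-dependent friction force, arXiv:2502.19886.

\bibitem{LNZ} F. Li, J. Ni and Z. Zhang, Low Mach number limit of the compressible Euler--Vlasov--Fokker--Planck system in the whole space, arXiv:2609.12648.

\bibitem{LS} H.-L. Li and L.-Y. Shou, Global existence and vanishing viscosity limit of the compressible Navier--Stokes--Vlasov--Fokker--Planck system in critical spaces, arXiv:2609.17362.

\bibitem{MUK} T. Makino, S. Ukai and S. Kawashima, Sur la solution \`a support compact de l'\'equation d'Euler compressible, \emph{Japan J. Appl. Math.} 3 (1986), 249--257.

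\bibitem{MV} A. Mellet and A. Vasseur, Global weak solutions for a Vlasov--Fokker--Planck/Navier--Stokes system of equations, \emph{Math. Models Methods Appl. Sci.} 17 (2007), 1039--1063.

\bibitem{Ni} J. Ni, Modified compensating functions for the incompressible Euler--Vlasov--Fokker--Planck system: global classical solutions and pointwise-in-space decay, arXiv:2607.15878.

\bibitem{Sch} M. E. Schonbek, $L^2$ decay for weak solutions of the Navier--Stokes equations, \emph{Arch. Rational Mech. Anal.} 88 (1985), 209--222.

\bibitem{SK} Y. Shizuta and S. Kawashima, Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation, \emph{Hokkaido Math. J.} 14 (1985), 249--275.

\bibitem{T} R. Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, North-Holland, 1977.

\bibitem{V} C. Villani, Hypocoercivity, \emph{Mem. Amer. Math. Soc.} 202 (2009), no. 950.

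\end{thebibliography}

\end{document}
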